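\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{{\bf G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ba}{{\bf a}}
\newcommand{\scr}{s_{cr}}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Generalized Farey Spin Chains, Cluster Operators\\ and Phase Transitions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Degli Esposti, Isola and Knauf attached spin chains to a family of interval maps joining the tent map ($r=0$) to the Farey map ($r=1$), and described their phase transition in zero field for $0\le r\le1$. We determine the phase diagram for all real inverse temperatures, all real magnetic fields and all $r<2$. We find the exact singular set of the free energy, the order of every transition in temperature, and the limit law of the magnetization at every point. In the Farey case the transition in a field is continuous, contrary to a prediction of Fiala and Kleban, and every order $n\ge2$ occurs. The Farey value of $r$ is itself a singularity, even at high temperature.

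\medskip\noindent
{\bf Key words:} Farey trees, transfer operators, phase transitions, critical exponents
\end{abstract}
\tableofcontents

\section{Introduction}

For $r<2$ the formulas
\[
T_r(x)=\frac{(2-r)x}{1-rx}\quad(0\le x\le 1/2),\qquad T_r(x)=T_r(1-x)\quad(1/2<x\le1)
\]
define a map of the unit interval. The family contains the {\em tent map} $T_0$ and the {\em Farey map} $T_1$ \cite{GI}.

The preimages of $1/2$ form a binary tree of fractions. In \cite{DIK} the logarithms of their denominators are taken as the energies of a spin chain, which for $r=1$ is Knauf's number-theoretical chain \cite{Kn}. For $0\le r\le1$ and zero magnetic field this chain freezes at a critical inverse temperature $\scr$. The transition has order one for $r<1$ and order two for $r=1$.

A magnetic field $h$ has been studied for $r=1$ in \cite{FK,PFK,BFKP}. The rigorous formulas for the free energy obtained there concern low temperatures and the vicinity of the zero field critical point. Here we treat the whole parameter space.

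We proceed as follows. {\em Section} \ref{chain} introduces the model and reviews what is known. In {\em Section} \ref{clusters} we extend the cluster operators of \cite{BFKP} to all $r<2$ and expand their leading eigenvalue near $r=1$.

{\em Section} \ref{thermo} contains the main results. Theorem \ref{main} gives the phase diagram. There is one first order transition for $r<1$ and none for $r>1$. For $r=1$ and $h\neq0$ the order is $\lceil 1/(\scr-1)\rceil$, which takes each of the values $2,3,4,\dots$ as $h$ varies. The theorem also gives the limit law of the magnetization everywhere. At the zero field critical points this law is uniform on $[0,1]$.

Theorem \ref{cross} describes how the first order transition becomes continuous as $r\nearrow1$. It shows that the critical curve has a vertical tangent at $r=1$, which corrects a statement in \cite{DIK}. Finally, Theorem \ref{ess} shows that the free energy fails to be analytic exactly on the critical surface and on the entire plane $r=1$.

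\section{The spin chain in a magnetic field}\label{chain}
\subsection{Denominators and partition functions}

Throughout, $\rho:=2-r>0$, $t:=\log\rho$ and $\G_k:=\{0,1\}^k$. For $\sigma\in\G_k$ let $N_0(\sigma)$ and $N_1(\sigma)$ count the zeros and the ones, and let $\bar\sigma$ be the flipped configuration. The fractions $p_k(\sigma)/q_k(\sigma)$ of \cite{DIK} are determined by $p_0=1$, $q_0=2$,
\[
p_{k+1}(0,\sigma)=p_k(\sigma),\qquad q_{k+1}(0,\sigma)=\rho q_k(\sigma)+rp_k(\sigma)
\]
and $q_k(\bar\sigma)=q_k(\sigma)=p_k(\sigma)+p_k(\bar\sigma)$. Writing these rules for the vector $(p_k,q_k-p_k)$ gives
\begin{equation}\label{matrix}
q_k(\sigma)=(1,1)A_{\sigma_1}\cdots A_{\sigma_k}\binom11,\qquad
A_0=\begin{pmatrix}1&0\\1&\rho\end{pmatrix},\quad
A_1=\begin{pmatrix}\rho&1\\0&1\end{pmatrix}.
\end{equation}
The canonical denominators on $\G_n$ are $q^c_n(0,\dots,0):=1$ and $q^c_n(\tau,1,0,\dots,0):=q_k(\tau)$ for $\tau\in\G_k$, $0\le k<n$. For $s,h\in\R$ put
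\[
Z^G_k:=\sum_{\sigma\in\G_k}q_k(\sigma)^{-s}e^{h(N_0-N_1)},\qquad
Z^C_n:=\sum_{\sigma\in\G_n}q^c_n(\sigma)^{-s}e^{h(N_0-N_1)} .
\]
The {\em magnetization} is the random variable $m_n:=(N_0-N_1)/n$ under the probability on $\G_n$ given by the terms of $Z_n^C$.

\begin{lemma}\label{exist}
The limits $P(s,h,r):=\lim\frac1k\log Z^G_k$ and $F(s,h,r):=\lim\frac1n\log Z^C_n$ exist. They are continuous on $\R^2\times(-\infty,2)$ and convex in $(s,h)$, and
\[
F=\max(P,h).
\]
Moreover $P$ is even in $h$, it is nondecreasing in $r$ when $s\ge0$, and $P+st/2$ is nonincreasing in $s$.
\end{lemma}
\pf By (\ref{matrix}), $q_{k+l}(\sigma,\tau)\le q_k(\sigma)q_l(\tau)$ and $2\le q_k\le2(2+\rho)^k$. So $Z_k^G$ is supermultiplicative for $s\ge0$ and submultiplicative for $s\le0$, and $P$ exists and is finite. The formula for $F$ follows from
\[
e^{-nh}Z_n^C=1+e^{-2h}\sum_{k<n}e^{-kh}Z_k^G .
\]
Each $q_k$ is a polynomial in $\rho$ of degree at most $k$ with nonnegative coefficients. This gives the monotonicity in $r$, and it shows that the functions $\frac1k\log Z_k^G$ are locally Lipschitz, uniformly in $k$. Convexity follows from H\"older's inequality and evenness from the spin flip. Finally, each $A_i$ multiplies the product of the coordinates of a positive vector by at least $\rho$, so $q_k\ge2\rho^{k/2}$. \eop

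As in \cite{DIK}, a transition has {\em order} $n$ if $s\mapsto F$ is $C^{n-1}$ but not $C^n$ near the point in question.

\subsection{Previous results}

The phase transition theorem of \cite{DIK} concerns $h=0$ and $0\le r\le1$. It states that $F>0$ below a point $\scr(r)$ and $F=0$ from that point on. The function $\scr$ is stated to be real analytic, increasing and convex, from $\scr(0)=1$ to $\scr(1)=2$. The mean of $m_n$ tends to $0$ for $s<\scr$ and to $1$ for $s>\scr$; no value is given at $s=\scr$. The second order transition at $r=1$ goes back to \cite{PS,CK}.

For $r=1$, Fiala and Kleban \cite{FK} added a field to the closely related trace chain of \cite{KO}, and proved that it is frozen for $s>2$. By a renormalization group argument, whose conclusions they present as conjectures, they found a first order transition at every $h\ne0$, with a jump of the magnetization. An approximation by independent clusters was solved in \cite{PFK}. Bandtlow, Fiala, Kleban and Prellberg \cite{BFKP} then obtained the leading asymptotics of the true free energy near $(s,h)=(2,0)$. The operators (\ref{Ldef}) and the decomposition (\ref{Gformula}) below are, for $r=1$, taken from their paper. The underlying idea of inducing is that of \cite{PS}, and it was applied to $T_r$ in \cite{GI}.

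That a power law for the cluster lengths governs the critical exponent is classical for independent clusters \cite{Fi}; see \cite{Sa} for countable Markov shifts. General results on phase transitions for maps with one or several neutral fixed points are in \cite{CR,CM}.

\section{Cluster operators}\label{clusters}
\subsection{The leading eigenvalue}\label{leading}

A {\em cluster} is a maximal run of equal spins. For $a\in\N$ set
\[
[a]:=1+\rho+\dots+\rho^{a-1},\qquad y_a(x):=[a]+\rho^ax,\qquad \Phi_a:=1/y_a .
\]
Let $J$ be the matrix which exchanges the two coordinates. Then $A_1=JA_0J$ and $JA_0^a\binom1x=y_a(x)\binom{1}{\Phi_a(x)}$. For $\ba=(a_1,\dots,a_m)$ we therefore have
\[
JA_0^{a_1}\cdots JA_0^{a_m}\binom1x=y_\ba(x)\binom1{\Phi_\ba(x)},\qquad
\Phi_\ba:=\Phi_{a_1}\circ\dots\circ\Phi_{a_m},
\]
with $y_\ba$ affine. The second column of $JA_0^a$ is at most $\rho$ times the first, so
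\begin{equation}\label{dist}
y_\ba(x)=y_\ba(0)(1+b_\ba x),\qquad 0\le b_\ba\le\rho .
\end{equation}
If $\sigma$ has cluster lengths $\ba$, then $q_k(\sigma)=y_\ba(1)(1+\Phi_\ba(1))$.

Fix $R\ge2$ with $\rho<R$; near $r=1$ we take $R=2$. Let
\[
D:=\{x\in\C:\ |x|<3,\ \Re x>-1/(2R)\}.
\]
On $D$ we have $[a]/2\le\Re y_a\le|y_a|\le(1+3R)[a]$. Thus $\Phi_a$ maps $D$ into its compact subset $\{|x-1|\le1\}$. It also maps $[0,1]$ into itself. On the Banach space $H^\infty(D)$ of bounded holomorphic functions define
\begin{equation}\label{Ldef}
\cL(s,u,t)f:=\sum_{a\ge1}e^{-ua}\,y_a^{-s}\,f\circ\Phi_a,\qquad\mbox{and put}\qquad
\zeta(s,u,t):=\sum_{a\ge1}e^{-ua}[a]^{-s}.
\end{equation}
Call $u\in\R$ {\em admissible} if $\zeta(s,u,t)<\infty$. This means that
\[
u>u_*:=-s\max(t,0),\qquad\mbox{or}\qquad t=u=0\ \mbox{ and }\ s>1 .
\]
In that case the series for $\cL$ converges in norm, and $\cL$ is compact by Montel's theorem.

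On $\{u>u_*\}$ the operator is $C^\infty$ in $(s,u,t)$, since each differentiation of the $a$-th term costs a factor $O(a)$. It is analytic in $(s,u)$ there. It is analytic in all three variables where $t\ne0$. Indeed, under a small complex change of $t$, the functions $y_a$ (if $t<0$) or $\rho^{-a}y_a$ (if $t>0$) change little, uniformly in $a$. So the sets $\Phi_a(D)$ stay in a compact subset of $D$ and the series converges uniformly. For $t=0$ the operator is also continuous on $\{\Re s>1,\ \Re u\ge0\}$ and holomorphic in $s$ there.

The next lemma is of Perron--Frobenius type; compare \cite{Ma,BFKP}.

\begin{lemma}\label{PF}
Let $u_0,u_1$ be admissible, $\cL_i:=\cL(s,u_i,t)$ and $\cK:=\cL_0\cL_1$. Then $\cK$ has an algebraically simple eigenvalue $e^\Lambda$, with $\Lambda=\Lambda(s,u_0,u_1,t)\in\R$, and the rest of its spectrum has smaller modulus. The spectral projection is $f\mapsto\nu(f)\varphi$, where $\varphi=\lim e^{-n\Lambda}\cK^n1$ is positive on $[0,1]$, and $\nu(f)>0$ whenever $f>0$ on $[0,1]$.

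The function $\Lambda$ is symmetric in $u_0,u_1$ and convex in $(s,u_0,u_1)$. Furthermore $\Lambda+u_i$ is nonincreasing in $u_i$, $\Lambda+s\log(1+\rho)$ is nonincreasing in $s$, and
\begin{equation}\label{compare}
\bigl|\Lambda-\log\zeta(s,u_0,t)-\log\zeta(s,u_1,t)\bigr|\le2|s|\log(1+\rho).
\end{equation}
\end{lemma}
\pf Put $k_n:=(\cK^n1)(0)$. By (\ref{dist}), $\|\cK^n\|\le Ck_n$, and $\cK^n1\asymp k_n$ on $[0,1]$. Hence $k_{n+m}\asymp k_nk_m$, and so $k_n\asymp e^{n\Lambda}$ for some $\Lambda\in\R$. The compact operator $e^{-\Lambda}\cK$ is thus power bounded. Its eigenvalues of modulus one are semisimple, and its Ces\`aro means converge to the projection $\Pi$ onto its fixed functions. We have $\Pi f>0$ on $[0,1]$ if $f>0$ there. Put $\varphi:=\Pi1$.

Let $\cK f=e^{\Lambda+i\theta}f$ with $f\neq0$ and $\theta$ real, and let $x_0$ maximize $|f/\varphi|$ on $[0,1]$. Equality in the triangle inequality gives
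\[
(f/\varphi)(\Phi_\ba x_0)=e^{in\theta}(f/\varphi)(x_0)\qquad(\ba\in\N^{2n}).
\]
The sequence $\Phi_1^{2n}(x_0)$ converges, because $(JA_0)^2$ is a positive matrix. So $e^{i\theta}=1$. Then $f/\varphi$ is constant on an infinite subset of $[0,1]$, and $f$ is a multiple of $\varphi$.

Symmetry holds because $\cL_0\cL_1$ and $\cL_1\cL_0$ have the same spectral radius. The other claims follow from $\Lambda=\lim\frac1n\log k_n$, H\"older's inequality, and the bounds $[a]\le y_a\le(1+\rho)[a]$ and $y_{(a,a')}=[a]y_{a'}+\rho^a\ge1+\rho$ on $[0,1]$. \eop

By analytic perturbation theory \cite{Ka}, the logarithm $\Lambda[\cK']$ of the leading eigenvalue is a holomorphic function of the operator $\cK'$ near $\cK$. If $\Lambda[\cK]=0$, its differential at $\cK$ is
\begin{equation}\label{diff}
{\cal A}\mapsto\nu({\cal A}\varphi).
\end{equation}
Thus $\Lambda$ inherits the regularity of $\cL$, and it is also defined for nearby complex parameters.

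\subsection{Expansions near the Farey map}

Let ${\cal E}f$ be the constant function $f(0)$. Let $\psi=\Gamma'/\Gamma$, and let $\gamma$ be Euler's constant. For $t>0$ we define two scaling functions:
\begin{equation}\label{scaling}
W_s(u,t):=t^{s-1}\frac{\Gamma(s+u/t)}{\Gamma(1+u/t)},\qquad
\Omega(v,t):=-v\bigl(\log t+\psi(1+v/t)+\gamma\bigr).
\end{equation}
They extend by continuity to $W_s(u,0)=u^{s-1}$ and $\Omega(v,0)=-v(\log v+\gamma)$.

\begin{lemma}\label{rankone}
For small $u,t\ge0$, locally uniformly in $s$,
\begin{align}
\cL(s,u,t)&=\cL(s,0,0)+\bigl(\zeta(s,u,t)-\zeta(s)\bigr){\cal E}+O(|u|+t)&&(s>1),\label{r1}\\
\zeta(s,u,t)&=\zeta(s)+\Gamma(1-s)W_s(u,t)+O(|u|+t)&&(1<s<2).\label{r2}
\end{align}
For $t=0$ both formulas hold also for complex $s,u$ with $1<\Re s<2$ and $\Re u>0$.
\end{lemma}
\pf Put $\varepsilon:=\rho-1$. As $\rho^a=1+\varepsilon[a]$, we have $y_a^{-s}f\circ\Phi_a=[a]^{-s}\chi(1/[a],\varepsilon)$, where
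\[
\chi(z,\varepsilon):=\bigl(1+(z+\varepsilon)x\bigr)^{-s}f\Bigl(\frac z{1+(z+\varepsilon)x}\Bigr).
\]
Uniformly in $x\in D$, this function is Lipschitz on $[0,1]^2$ with constant $O(\|f\|)$, and $\chi(0,0)=f(0)$. From $a\le[a]\le ae^{ta}$ we get
\begin{equation}\label{elem}
0\le\frac1a-\frac1{[a]}\le t,\qquad \bigl|e^{-ua}[a]^{-s}-a^{-s}\bigr|\le|a^{-s}|\min\bigl(2,(|u|+|s|t)a\bigr).
\end{equation}
So the $a$-th terms of $\cL(s,u,t)f$ and $\cL(s,0,0)f$ differ by
\[
(e^{-ua}[a]^{-s}-a^{-s})f(0)+O\bigl((|u|+t)|a^{-s}|\,\|f\|\bigr),
\]
which proves (\ref{r1}).

For $t=0$, (\ref{r2}) is the classical expansion of the polylogarithm. For $t>0$ put $\omega(y):=1-e^{-uy}\bigl(ty/(e^{ty}-1)\bigr)^s$. Then $\omega(0)=0$ and $0\le\omega'\le u+st$, so $(y^{-s}\omega)'=O((u+t)y^{-s})$. Since $\varepsilon/t=1+O(t)$, comparison of sum and integral gives
\[
\zeta(s,u,t)-\zeta(s)=-\sum_a a^{-s}\omega(a)+O(t)=-\int_0^\infty y^{-s}\omega(y)\,dy+O(u+t).
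\]
The main term equals $t^{s-1}\int_0^\infty\bigl(e^{-uy/t}(e^y-1)^{-s}-y^{-s}\bigr)dy$. By Euler's beta integral,
\[
\int_0^\infty\bigl(e^{-uy/t}(e^y-1)^{-s}-e^{-y}y^{-s}\bigr)dy=\Gamma(1-s)\Bigl(\frac{\Gamma(s+u/t)}{\Gamma(1+u/t)}-1\Bigr)
\]
for $0<s<1$, and hence by continuation for $1<s<2$. Adding $\int_0^\infty(e^{-y}-1)y^{-s}dy=\Gamma(1-s)$ gives (\ref{r2}). \eop

\begin{proposition}\label{expand}
Let $u,u_0,u_1,t\ge0$ and $\delta,u'\in\R$ be small.
\begin{enumerate}
\item Suppose that $h>0$, $1<s_*<2$ and $\Lambda(s_*,0,2h,0)=0$. There are $c_1,c_2,c_3>0$ such that, with $s=s_*-\delta$ and $W=W_s(u,t)$,
\begin{equation}\label{expA}
\Lambda(s,u,2h+u',t)=c_1\delta-c_2W-c_3u'+O\bigl(|\delta|^2+|W|^2+|u'|^2+|u|+t\bigr).
\end{equation}
For $t=0$ this holds also for complex $\delta,u,u'$ with $\Re u>0$.
\item With $v_i=u_i+t$, $\kappa=\max(v_0,v_1)$ and $L=\log(1/\kappa)$,
\begin{equation}\label{expB}
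\begin{split}
(\log2)\,\Lambda(2-\delta,u_0,u_1,t)={}&\frac{\pi^2}6\delta-\Omega(v_0,t)-\Omega(v_1,t)\\
&+O\bigl(\delta^2+|\delta|\kappa L^2+\kappa^2L^2\bigr).
\end{split}
\end{equation}
\end{enumerate}
\end{proposition}
\pf 1. Apply (\ref{diff}), using Lemma \ref{rankone} for the factor $\cL(s,u,t)$ and smoothness for the factor $\cL(s,2h+u',t)$. Lemma \ref{PF} gives $c_1\ge\log2$, $c_3\ge1$ and
\[
c_2=-\Gamma(1-s_*)\,\nu(1)\,\bigl(\cL(s_*,2h,0)\varphi\bigr)(0)>0 .
\]

2. The operator $\cL(2,0,0)$ is the transfer operator of the Gauss map. Here $\Lambda=0$, $\nu(f)=\int_0^1f$ and $\varphi(x)=1/((1+x)\log2)$. We have $\cL(2-\delta,u_i,t)=\cL(2,u_i,t)+O(\delta)$. By (\ref{r1}) and (\ref{elem}), $\cL(2,u_i,t)=\cL(2,0,0)+O(\kappa L)$. So (\ref{diff}) gives
\[
\Lambda=\sum_{i=0,1}\bigl(\nu(\cL_i\varphi)-1\bigr)+O(\delta^2+\kappa^2L^2).
\]
Fix $i$ and write $v=v_i\ge t$. The substitution $y=y_a(x)$ yields
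\[
(\log2)\,\nu(\cL_i\varphi)=I(\delta):=\sum_{a\ge1}e^{-va}\int_{[a]}^{[a+1]}\frac{y^\delta\,dy}{y(1+y)} .
\]
On the $a$-th interval $1-e^{-va}\le\min(1,vy)$, and $\int_1^\infty\frac{\log y}{y(1+y)}dy=\pi^2/12$. Hence
\[
I(\delta)=I(0)+\frac{\pi^2}{12}\delta+O(\delta^2+|\delta|\kappa L^2).
\]
If $v=0$, then $I(0)=\log2$. Otherwise summation by parts gives
\[
I(0)=\log2-(e^v-1)\sum_ae^{-va}\log(1+1/[a]).
\]
Let $\ell(z):=\log(1+z)-z$. By (\ref{elem}), $e^{-va}\ell(1/[a])-\ell(1/a)=O(\min(v/a,a^{-2}))$. Therefore $\sum_ae^{-va}\ell(1/[a])=-\gamma+O(v|\log v|)$.

Next, $\sum_ae^{-va}/a=-\log v+O(v)$. For $t>0$ we have
\[
\frac1{[a]}=\frac{e^t-1}t\Bigl(\frac1a-tB(ta)\Bigr),\qquad B(y):=\frac1y-\frac1{e^y-1},
\]
and $B$ decreases from $1/2$ to $0$. By Binet's formula,
\[
t\sum_ae^{-va}B(ta)=\int_0^\infty e^{-vy/t}B(y)\,dy+O(t)=\psi(1+v/t)-\log(v/t)+O(t).
\]
Altogether $I(0)=\log2-\Omega(v,t)+O(\kappa^2L)$, which proves (\ref{expB}). \eop

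\section{Thermodynamic formalism}\label{thermo}
\subsection{Partition function and cluster operators}

For fixed $s$ and $r$ let
\[
G(u_0,u_1):=\sum_{k\ge0}\sum_{\tau\in\G_k}q_k(\tau)^{-s}e^{-u_0N_0(\tau)-u_1N_1(\tau)} .
\]
Since $G(p-h,p+h)=\sum_ke^{-pk}Z_k^G$, we have
\begin{equation}\label{abscissa}
P=\inf\{p:\ G(p-h,p+h)<\infty\}.
\end{equation}

\begin{lemma}\label{gen}
$G(u_0,u_1)$ is finite if and only if $u_0,u_1$ are admissible and $\Lambda<0$. If $(u_0,u_1)$ decreases to an admissible pair at which $\Lambda=0$, then $G\sim C/|\Lambda|$, where $C>0$ does not depend on the manner of approach.
\end{lemma}
\pf The constant configurations show that admissibility is necessary. Put $f_b(x):=(1+bx)^{-s}$. Sorting the configurations by their last spin and their number of clusters gives
\begin{equation}\label{Gformula}
G=2^{-s}+\sum_{i=0,1}\sum_{n\ge0}\bigl((\cL_i\cL_{1-i})^n(\cL_i+\cL_i\cL_{1-i})f_1\bigr)(1).
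\end{equation}
Both claims follow from Lemma \ref{PF} and the continuity of the spectral decomposition. \eop

\subsection{Phase transitions}

\begin{theorem}\label{main}
Let $s,h\in\R$ and $r<2$.
\begin{enumerate}
\item For $r>1$ there is no phase transition: $F=P>|h|$, and $F$ is real analytic in $(s,h,r)$.

\item For $r<1$ the function $P$ is real analytic in $(s,h,r)$. There is a real analytic function $\scr(h,r)>0$, strictly decreasing in $h$ and strictly increasing in $r$, such that $F=P>h$ for $s<\scr$ and $F=h$ for $s\ge\scr$. The transition is of first order.

\item For $r=1$ there is a continuous even function $\scr(h,1)\in(1,2]$ such that $F=|h|$ for $s\ge\scr$, while for $s<\scr$ the function $F$ exceeds $|h|$ and is real analytic in $(s,h)$. On $h>0$ the function $\scr$ is real analytic, strictly decreasing and convex, and
\[
\scr(0,1)=2,\qquad \scr(h,1)-1\sim e^{-2|h|}\quad(|h|\to\infty).
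\]
Let $h\ne0$ and $\alpha:=\scr(h,1)-1$. Then there is $K=K(h)>0$ with
\begin{equation}\label{exponent}
F-|h|\sim K(\scr-s)^{1/\alpha}\qquad(s\nearrow\scr),
\end{equation}
and the transition has order $\lceil1/\alpha\rceil$. In particular every order $n\ge2$ occurs for an interval of fields.

\item The magnetization $m_n$ converges in law for all $(s,h,r)$.
\begin{enumerate}
\item If $r>1$ or $s<\scr$, the limit is the constant $\partial_hP\in(-1,1)$.
\item Suppose that $s>\scr$, or that $s=\scr$, $r=1$ and $h\ne0$. The limit is $-1$ if $r=1$ and $h<0$, and it is $1$ otherwise.
\item In the remaining cases $s=\scr$, and $r<1$ or $(h,r)=(0,1)$. The limit law is uniform on $[m,1]$, where $m=\partial_hP$ if $r<1$, and $m=0$ if $h=0$.
\end{enumerate}
Moreover, if $r=1$, $h>0$ and $s=\scr$, then for some $c>0$ the law of $N_1/(cn^\alpha)$ converges to the law with density $\Gamma(1+\alpha)\,{\rm Prob}(X_y\le1)$, $y>0$. Here $X_y$ is the positive stable variable with Laplace transform $e^{-y\xi^\alpha}$.
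\end{enumerate}
\end{theorem}

\pf By Lemma \ref{PF}, the function $p\mapsto\Lambda(s,p-h,p+h,t)$ is continuous on $p>|h|+u_*$ and decreases strictly to $-\infty$. If it has a zero, this zero is $P$, by (\ref{abscissa}) and Lemma \ref{gen}:
\begin{equation}\label{root}
\Lambda(s,P-h,P+h,t)=0 .
\end{equation}
The derivatives $\Lambda_i:=\partial\Lambda/\partial u_i$ are at most $-1$. By the implicit function theorem $P$ is then as regular as $\Lambda$, and
\begin{equation}\label{mag}
\partial_hP=\frac{\Lambda_0-\Lambda_1}{\Lambda_0+\Lambda_1}\in(-1,1).
\end{equation}
If $t\ne0$ or $s\le1$, then $\zeta(s,u,t)\to\infty$ as $u\searrow u_*$, so the zero exists by (\ref{compare}).

\medskip\noindent
1. For $r>1$ we have $u_*=0$. Thus $P>|h|$, and $F=P$ is analytic.

\medskip\noindent
2. For $r<1$ the function $P$ is analytic, $\partial_sP\le-t/2<0$ by Lemma \ref{exist}, and $P(0,h,r)=\log(2\cosh h)>h$. So $P=h$ has a unique solution $s=\scr(h,r)$. It is analytic and satisfies
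\[
0<\scr\le 2t^{-1}\log(1+e^{-2h}).
\]
At $\scr$ the derivative $\partial_sF$ jumps from a negative value to zero. By (\ref{mag}), $\scr$ decreases strictly in $h$. As a function of $r$ it is nondecreasing, analytic and positive, and it tends to $0$ as $r\to-\infty$. Hence it increases strictly.

\medskip\noindent
3. For $r=1$ we have $P\ge|h|$ by (\ref{abscissa}). So $F=P$ is even in $h$, and we may take $h\ge0$. By Lemma \ref{PF}, $s\mapsto\Lambda(s,0,2h,0)$ decreases strictly from $+\infty$ to $-\infty$ on $(1,\infty)$. Define $\scr(h,1)$ as its zero. For $s<\scr$, equation (\ref{root}) has a solution $P>h$. For $s\ge\scr$, (\ref{abscissa}) gives $P=h$.

Continuity, analyticity, monotonicity and convexity of $\scr$ follow from the corresponding properties of $\Lambda$. The Gauss operator gives $\scr(0,1)=2$. At $s=\scr$ we have, for every $a_0\in\N$,
\[
e^{-2h}(1+1/a_0)^{-s}\sum_{a>a_0}a^{-s}\ \le\ e^\Lambda=1\ \le\ \frac{\zeta(s)}{e^{2h}-1}.
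\]
The upper bound uses $y_a\ge a$. For the lower bound keep only the terms $a\ge a_0$ in $\cL_0$ and the term $a=1$ in $\cL_1$. Letting $h\to\infty$ and then $a_0\to\infty$ gives $\scr-1\sim e^{-2h}$.

Now fix $h>0$ and use (\ref{expA}) with $s_*=\scr=1+\alpha$. Put $K:=(c_1/c_2)^{1/\alpha}$. For complex $\delta$ and $y$ with $|\arg\delta|<\alpha\pi/4$ and $|y-K|\le K/2$, the number $u=\delta^{1/\alpha}y$ has positive real part. As $\delta\to0$ we have $u=o(\delta)$ and $u^{\alpha-\delta}=\delta y^\alpha(1+o(1))$. Hence
\[
\delta^{-1}\Lambda(\scr-\delta,u,2h+u,0)\longrightarrow c_1-c_2y^\alpha
\]
uniformly in $y$. By Rouch\'e's theorem the left side has, for small $\delta$, a unique zero $y(\delta)$. This zero is simple, holomorphic in $\delta$, and tends to $K$. For real $\delta$ it is real, so $F-h=\delta^{1/\alpha}y(\delta)$ by (\ref{root}). This proves (\ref{exponent}).

Cauchy's estimates on discs of radius comparable to $\delta$ give $y^{(j)}(\delta)=o(\delta^{-j})$ for $j\ge1$, as $\delta\searrow0$. Therefore
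\[
\frac{d^j}{d\delta^j}(F-h)=\Bigl(K\prod_{i=0}^{j-1}\Bigl(\frac1\alpha-i\Bigr)+o(1)\Bigr)\delta^{1/\alpha-j}.
\]
This tends to zero for $j<1/\alpha$, and it does not for $j=\lceil1/\alpha\rceil$. As $F-h=0$ for $\delta\le0$, the order is $\lceil1/\alpha\rceil$. Finally, $\alpha$ takes every value in $(0,1)$.

\medskip\noindent
4. Wherever $\partial_hF$ exists, the exponential Chebyshev inequality shows that $m_n\to\partial_hF$ in probability. This proves (a). It also proves (b) for $s>\scr$, unless $(h,r)=(0,1)$.

Let $r=1$, $h>0$ and $s=\scr(h,1)$, and put $u:=F(s,h',1)-h'$. For $h'\ge h$ we have $u=0$. As $h'\nearrow h$, (\ref{root}) and (\ref{expA}) give $u^\alpha=O(h-h')$, so $u=o(h-h')$. Thus $\partial_hF=1$, and by evenness $\partial_hF=-1$ at $-h$. This proves (b) for $s=\scr$.

For the remaining claims write a nonzero $\sigma\in\G_n$ as $(\tau,1,0,\dots,0)$ with $\tau\in\G_k$. Up to a common factor its weight is $q_k(\tau)^{-s}e^{-2hN_1(\tau)}$, and the zero configuration has weight $e^{2h}$. Let $\mu$ be the image of these weights, for all $k\ge0$, under $\tau\mapsto(k,N_1(\tau))$. Conditionally on $\sigma\ne0$, the pair $(k,N_1(\sigma)-1)$ has as its law the normalized restriction of $\mu$ to $\{k<n\}$.

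The mass of $\mu$ is $G(0,2h)$. For $(h,r)=(0,1)$ and $s>2$ it is finite. So $N_1$ is tight, which completes (b).

In case (c) and in the last assertion we have $\Lambda(s,0,2h,t)=0$. The mass of $\mu$ is infinite, so the zero configuration is negligible. Let $\mu_n$ be the image of $\mu$ under $(k,j)\mapsto(x,y)=(k/n,j/b_n)$, normalized by $\int e^{-x}d\mu_n=1$. Here $b_n\to\infty$ will be chosen below. By Lemma \ref{gen}, for $\xi>0$ and $\eta\ge0$,
\begin{equation}\label{laplace}
\int e^{-\xi x-\eta y}d\mu_n\sim
\frac{\Lambda(s,1/n,2h+1/n,t)}{\Lambda(s,\xi/n,2h+\xi/n+\eta/b_n,t)} .
\end{equation}

In case (c) take $b_n=n$ and $\theta:=(1-m)/2$. Then (\ref{laplace}) tends to $1/(\xi+\theta\eta)$. For $r<1$ this follows from (\ref{mag}). For $r=1$ it follows from (\ref{expB}), since $\Omega(\xi/n,0)\sim\xi n^{-1}\log n$. The limit is the Laplace transform of the image $\mu_\infty$ of Lebesgue measure on $\R_+$ under $x\mapsto(x,\theta x)$.

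For the last assertion take $b_n=c_3n^\alpha/c_2$. By (\ref{expA}), the limit of (\ref{laplace}) is $1/(\xi^\alpha+\eta)$. This is the Laplace transform of $\mu_\infty={\rm Prob}(X_y\in dx)\,dy$, whose first marginal is $x^{\alpha-1}dx/\Gamma(\alpha)$.

In both cases the continuity theorem for Laplace transforms gives weak convergence of the probability measures $e^{-x}\mu_n$ to $e^{-x}\mu_\infty$. As $\mu_\infty$ does not charge the line $x=1$, the restrictions of $\mu_n$ to $\{x<1\}$ converge weakly too. In case (c), $N_1/n$ is therefore asymptotically uniform on $[0,\theta]$, and $m_n=1-2N_1/n$. In the other case we obtain the stated density. \eop

In particular, in zero field the mean magnetization at $s=\scr$ equals $1/2$ for every $r\le1$.

\begin{example}\rm
For $r=0$ we have $q_k=2^{k+1}$. So $P=\log(2\cosh h)-s\log2$ and $\scr=\log_2(1+e^{-2h})$. The critical magnetization is uniform on $[\tanh h,1]$.
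\end{example}

\begin{remark}\rm
Let $r=1$ and $X=A_{\sigma_1}\cdots A_{\sigma_k}$. By induction on $k$, each off-diagonal entry of $X$ is at most $k$ times the diagonal entry in its column. So ${\rm tr}X\le q_k\le(k+1)\,{\rm tr}X$, and the trace chain of \cite{KO,FK} also has free energy $P$. At the critical points with $h\ne0$ this convex function has both partial derivatives, so it is differentiable. The jumps of entropy and magnetization predicted in \cite{FK} therefore do not occur.
\end{remark}

\begin{remark}\rm
The Lee--Yang theorem is among the motivations discussed in \cite{DIK}. For $r=1$ and $1<s<2$, the function $h\mapsto P$ is singular at two nonzero real fields. By Vitali's theorem the zeros of $h\mapsto Z_k^G$ accumulate there. So the circle property fails, although the interaction is ferromagnetic \cite{Kn}.
\end{remark}

\subsection{The crossover to the Farey map}

The functions (\ref{scaling}) give the equation of state near the critical line of the Farey chain.

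\begin{theorem}\label{cross}
Let $r\le1$, $h\ge0$ and $s\le\scr(h,r)$, and write $F=F(s,h,r)$.
\begin{enumerate}
\item As $(s,h,r)\to(2,0,1)$ we have, with $\kappa=F+h+t$,
\[
\frac{\pi^2}6(2-s)=\Omega(F-h+t,t)+\Omega(F+h+t,t)+O\bigl(\kappa^2|\log\kappa|^3\bigr).
\]
In particular, as $\varepsilon=1-r\searrow0$,
\begin{equation}\label{curve}
\scr(0,r)=2-\frac{12}{\pi^2}\,\varepsilon\Bigl(\log\frac1\varepsilon-1\Bigr)+O\bigl(\varepsilon^2|\log\varepsilon|^3\bigr).
\end{equation}
\item Fix $h>0$, and let $\alpha,K$ be as in (\ref{exponent}). As $(s,r)\to(1+\alpha,1)$,
\[
K^\alpha(1+\alpha-s)\sim W_{1+\alpha}(F-h,t).
\]
In particular $\scr(h,1)-\scr(h,r)\sim\Gamma(1+\alpha)\bigl((1-r)/K\bigr)^\alpha$.
\end{enumerate}
\end{theorem}
\pf In this range $\Lambda(s,F-h,F+h,t)=0$, and $u:=F-h\ge0$ tends to zero by continuity. Also $\scr(h,r)\to\scr(h,1)$ as $r\nearrow1$. Indeed $\scr(h,r)\le\scr(h,1)$ by the monotonicity of $P$ in $r$, and the inequality $P>h$ is an open condition.

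1. We have $\Omega(v,t)=O(v|\log v|)$ for $0\le t\le v$. So (\ref{expB}) first gives $2-s=O(\kappa|\log\kappa|)$, and then the stated formula. For (\ref{curve}) put $F=h=0$, and use $\psi(2)+\gamma=1$ and $t=\varepsilon+O(\varepsilon^2)$.

2. The ratio $W_s(u,t)/(u+t)^{s-1}$ is a positive continuous function of $(s,u/t)\in(1,2)\times[0,\infty]$. So (\ref{expA}) gives $c_1\delta\sim c_2W_s(u,t)$, where $\delta=1+\alpha-s$. Then $\delta\log(u+t)\to0$, and hence $W_s\sim W_{1+\alpha}$. Since $c_1/c_2=K^\alpha$, the first claim follows. The second is the case $u=0$. \eop

\begin{remark}\rm
For $r=1$, the leading order of part 1 is the asymptotics of \cite{PS,BFKP}. By (\ref{curve}), $\scr(0,\cdot)$ has infinite slope at $r=1$. The real analyticity on $[0,1]$ stated in \cite{DIK} thus holds only on $[0,1)$. The convexity in $r$ stated there is neither used nor proved in this paper.
\end{remark}

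\subsection{The singular set of the free energy}

It remains to study the dependence on $r$ at $r=1$. At high temperature long clusters are exponentially rare, but they still destroy analyticity. The effect resembles the singularities found by Griffiths \cite{Gr} in diluted magnets.

\begin{theorem}\label{ess}
Fix $s,h\in\R$.
\begin{enumerate}
\item If $s>\scr(h,1)$, then $r\mapsto F$ is not real analytic at $r=1$.
\item If $s<\scr(h,1)$, then $r\mapsto F$ is $C^\infty$ near $r=1$. It is real analytic at $r=1$ if and only if $s\in\{0,-1,-2,\dots\}$.
\end{enumerate}
Consequently the set on which $F$ fails to be real analytic in $(s,h,r)$ is exactly
\[
\{r=1\}\ \cup\ \{r<1,\ s=\scr(h,r)\}.
\]
\end{theorem}
\pf The last statement follows from parts 1 and 2 and Theorem \ref{main}, because the singular set is closed.

\medskip\noindent
1. If $h\ge0$, then $F=h$ for $r\le1$ and $F>h$ for $r>1$, which proves the claim.

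If $h<0$, then $F=P$ near $r=1$. Fix $c>0$ and put $u=u_*+c|t|$. For small $t\ne0$,
\[
e^{-ua}[a]^{-s}=e^{-c|t|a}\Bigl(\frac{|e^t-1|}{1-e^{-|t|a}}\Bigr)^s\le C_c\,a^{-s}.
\]
By dominated convergence $\Lambda(s,u,u+2|h|,t)\to\Lambda(s,0,2|h|,0)<0$ as $t\to0$. Hence $u_*<P-|h|<u_*+c|t|$ for small $t\neq0$. So $P=|h|-s\max(t,0)+o(t)$, which is not differentiable at $t=0$.

\medskip\noindent
2. Here $F=P$ near $r=1$, so we may take $h\ge0$. Smoothness follows from (\ref{root}) and Section \ref{leading}.

If $s=-j$ with $j\in\{0,1,\dots\}$, then $Z_k^G$ is the sum of the entries of the $k$-th power of $e^hA_0^{\otimes j}+e^{-h}A_1^{\otimes j}$. The square of this matrix is positive, since $A_0A_1$ is. So $e^P$ is a simple eigenvalue, and it is analytic in $r$.

Now let $1/\Gamma(s)\ne0$, and suppose that $P$ extends holomorphically to a disc around $t=0$. Put $u_0(t):=P-h$ and $u_1(t):=P+h$. Both are positive at $t=0$. Let $\nu$ and $\varphi$ be the eigendata at $t=0$. We shall compare the continuations of the cluster operators from $t>0$ and from $t<0$. From now on $t$ is small and complex, and $w:=2\pi i/t$.

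\medskip\noindent
{\em Step 1: continuation from the real axis.} The function $[z]:=(e^{tz}-1)/(e^t-1)$ has period $w$. We have $y_a(x)=[a+\tilde x]$, where
\[
\tilde x:=t^{-1}\log\bigl(1+(e^t-1)x\bigr)=x+O(t)\qquad(x\in D).
\]
With an absolute constant $c>0$,
\[
c\min\bigl(|t|^{-1},{\rm dist}(z,w\Z)\bigr)\le|[z]|\le2|z|e^{|tz|}.
\]
So we can fix an integer $a_0\ge40$ such that $|[z]|\ge8$ whenever ${\rm dist}(z,w\Z)\ge a_0/4$ and $t$ is small. Let $V$ be the wedge $|\arg(z-a_0+\frac12)|\le\pi/4$. For $f\in H^\infty(D)$, $x\in D$ and $j\in\{0,1\}$ put
\[
g(z):=e^{-u_j(t)z}\,[z+\tilde x]^{-s}f\bigl(1/[z+\tilde x]\bigr),
\]
the power being continued from its principal value at $z=1$. Since $s$ is real, every branch satisfies
\begin{equation}\label{decay}
|g(z)|\le C\|f\|e^{-c'|z|}\qquad\bigl(z\in V,\ {\rm dist}(z+\tilde x,w\Z)\ge a_0/4\bigr),
\end{equation}
with $C,c'>0$ independent of $t$ and $x$.

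The two sectors $\pi/8\le|\arg w|\le7\pi/8$ contain the real half-axes $t>0$ and $t<0$. In these sectors (\ref{decay}) applies to all integers $z\ge a_0$. So $\cL_j(t)f(x):=\sum_ag(a)$ is holomorphic in $t$ there, and it tends to $\cL_j(0)$ in norm as $t\to0$. By (\ref{root}) and the identity theorem,
\begin{equation}\label{zero}
\Lambda[\cL_0(t)\cL_1(t)]=0\qquad(\pi/8\le|\arg w|\le7\pi/8).
\end{equation}

\medskip\noindent
{\em Step 2: an operator in the gap.} For $|\arg w|\le\pi/8$ and $|w|$ large, (\ref{decay}) holds on the positively oriented boundary $\partial V$. Define
\[
\cL_j^*(t)f(x):=\sum_{a<a_0}g(a)+\int_{\partial V}\frac{g(z)\,dz}{e^{2\pi iz}-1}.
\]
This operator is holomorphic in $t$ in that sector. By dominated convergence, and by the residue theorem at $t=0$, it tends to $\cL_j(0)$ in norm as $t\to0$.

\medskip\noindent
{\em Step 3: comparison on the rays $\arg w=\pm\pi/8$.} Let $U$ be the $a_0$-neighbourhood of the half-line $w\R_+$. On each ray $U$ is a fixed set. For large $|w|$, the set $U+w-\tilde x$ lies in $V$ and misses the real axis. The rest of $V$ is simply connected, and there $g$ is holomorphic and satisfies (\ref{decay}). The residue theorem and the periodicity of $[z]$ give
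\[
e^{u_j(t)w}\bigl(\cL_j^*(t)-\cL_j(t)\bigr)f(x)
=\int_{\partial U}\frac{e^{u_j(t)(\tilde x-z)}\,[z]^{-s}f(1/[z])}{e^{2\pi i(w-\tilde x+z)}-1}\,dz .
\]
Let $t\to0$ along one of the rays. The numerator is $O(\|f\|e^{-c''|z|})$ with $c''>0$. The branch of $[z]^{-s}$ depends continuously on $t$ and $x$, so it tends to a fixed branch of $z^{-s}$ on $\partial U$. The denominator tends uniformly to $\infty$ if $\arg w=-\pi/8$, and to $-1$ if $\arg w=\pi/8$. Hence $e^{u_j(t)w}(\cL_j^*-\cL_j)$ tends in norm to $0$ on the lower ray. On the upper ray it tends to the operator
\[
\cS_jf(x):=-e^{u_j(0)x}\int_{\partial U}e^{-u_j(0)z}z^{-s}f(1/z)\,dz .
\]

For $f_b(x)=(1+bx)^{-s}$ with $0\le b\le1$, Hankel's formula for $1/\Gamma$ gives
\[
\cS_jf_b(x)=\frac{\beta}{\Gamma(s)}\,u_j(0)^{s-1}e^{u_j(0)(x+b)},
\]
where $|\beta|=2\pi$ and $\beta$ is independent of $j$ and $b$. By (\ref{dist}) and Lemma \ref{PF}, the functions $\varphi$ and $\cL_1(0)\varphi$ are norm limits of positive combinations of the $f_b$. The sums of the coefficients tend to the values of these functions at $0$, which are positive. So $\beta^{-1}\Gamma(s)\cS_j$ maps both functions to strictly positive multiples of $e^{u_j(0)x}$.

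\medskip\noindent
{\em Step 4: the contradiction.} The function
\[
\Theta(w):=e^{u_0(t)w}\,\Lambda[\cL_0^*(t)\cL_1^*(t)]
\]
is holomorphic and $O(e^{C|w|})$ for $|\arg w|\le\pi/8$ and $|w|$ large. On the two boundary rays we subtract (\ref{zero}) and apply (\ref{diff}), recalling that $u_1-u_0=2h\ge0$. By Step 3, $\Theta$ tends to $0$ on the lower ray. On the upper ray it tends to
\[
\nu\bigl(\cS_0\cL_1(0)\varphi\bigr)+{\bf 1}_{\{h=0\}}\,\nu\bigl(\cL_0(0)\cS_1\varphi\bigr).
\]
This is a positive multiple of $\beta/\Gamma(s)$, and so it is not zero.

By the Phragm\'en--Lindel\"of principle $\Theta$ is bounded in the sector. But if a bounded holomorphic function in a sector has limits along both boundary rays, these limits are equal \cite[\S\S5.61, 5.64]{Ti}. This contradiction shows that $P$ is not analytic at $r=1$. \eop

\begin{thebibliography}{BFKP}
\bibitem[BFKP]{BFKP} O.F. Bandtlow, J. Fiala, P. Kleban, T. Prellberg, {\em Asymptotics of the Farey fraction spin chain free energy at the critical point}, J. Stat. Phys. {\bf 138} (2010), 447--464.
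\bibitem[CK]{CK} P. Contucci, A. Knauf, {\em The phase transition of the number-theoretical spin chain}, Forum Math. {\bf 9} (1997), 547--567.
\bibitem[CM]{CM} D. Coronel, F. Monardes, {\em Thermodynamic formalism for intermittent maps with multiple neutral fixed points and phase transitions}, arXiv:2608.12784.
\bibitem[CR]{CR} D. Coronel, J. Rivera-Letelier, {\em Phase diagram for intermittent maps}, arXiv:2504.07864.
\bibitem[DIK]{DIK} M. Degli Esposti, S. Isola, A. Knauf, {\em Generalized Farey trees, transfer operators and phase transitions}, Commun. Math. Phys. {\bf 275} (2007), 297--329; arXiv:math-ph/0606020.
\bibitem[FK]{FK} J. Fiala, P. Kleban, {\em Thermodynamics of the Farey fraction spin chain}, J. Stat. Phys. {\bf 116} (2004), 1471--1490; arXiv:math-ph/0310016.
\bibitem[Fi]{Fi} M.E. Fisher, {\em Walks, walls, wetting, and melting}, J. Stat. Phys. {\bf 34} (1984), 667--729.
\bibitem[GI]{GI} M. Giampieri, S. Isola, {\em A one-parameter family of analytic Markov maps with an intermittency transition}, Discrete Contin. Dyn. Syst. {\bf 12} (2005), 115--136.
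\bibitem[Gr]{Gr} R.B. Griffiths, {\em Nonanalytic behavior above the critical point in a random Ising ferromagnet}, Phys. Rev. Lett. {\bf 23} (1969), 17--19.
\bibitem[Ka]{Ka} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem[KO]{KO} P. Kleban, A.E. \"Ozl\"uk, {\em A Farey fraction spin chain}, Commun. Math. Phys. {\bf 203} (1999), 635--647.
\bibitem[Kn]{Kn} A. Knauf, {\em On a ferromagnetic spin chain}, Commun. Math. Phys. {\bf 153} (1993), 77--115.
\bibitem[Ma]{Ma} D.H. Mayer, {\em On the thermodynamic formalism for the Gauss map}, Commun. Math. Phys. {\bf 130} (1990), 311--333.
\bibitem[PFK]{PFK} T. Prellberg, J. Fiala, P. Kleban, {\em Cluster approximation for the Farey fraction spin chain}, J. Stat. Phys. {\bf 123} (2006), 455--471.
\bibitem[PS]{PS} T. Prellberg, J. Slawny, {\em Maps of intervals with indifferent fixed points: thermodynamic formalism and phase transitions}, J. Stat. Phys. {\bf 66} (1992), 503--514.
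\bibitem[Sa]{Sa} O. Sarig, {\em Continuous phase transitions for dynamical systems}, Commun. Math. Phys. {\bf 267} (2006), 631--667.
\bibitem[Ti]{Ti} E.C. Titchmarsh, {\em The Theory of Functions}, 2nd ed., Oxford University Press, 1939.
\end{thebibliography}
\end{document}
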